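# Genus Distributions For Matrix Models Of RNA With Watson-Crick And Wobble Pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the extended matrix model of RNA of Garg and Deo for long chains with a prescribed nucleotide sequence, Watson-Crick and wobble pairing, and a minimum hairpin length. For every sequence in which each dinucleotide has a frequency bounded below, and every fixed $N>0$, we find (i) the partition function up to a factor tending to one and (ii) the genus distribution, with an error that decays as a power of the length $L$. Apart from two hairpin corrections, the order of the bases enters through a single $3\times3$ determinant. For fully paired Watson-Crick chains we also prove a local limit law with no assumption on dinucleotide frequencies. With wobble pairs and unpaired bases allowed, the Gaussian genus distribution has variance of order $\log L$ in three regions of base composition, and of order $L^{2/3}$ where the three meet.

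## 1. Introduction

An RNA molecule is a chain of the bases A, U, G and C. It folds by forming Watson-Crick pairs (A-U, G-C) and wobble pairs (G-U). When the pairs are drawn as arcs over the backbone, crossing arcs signal pseudoknots, and the genus of the diagram measures their complexity.

Orland and Zee [1] wrote the sum over these diagrams as an integral over $N\times N$ matrices, in which genus $g$ has weight $N^{-2g}$. Vernizzi, Orland and Zee [2] solved the model for a homopolymer, where any two bases pair with equal strength. Garg and Deo [3] added a linear perturbation that gives each unpaired base a weight $1-\alpha$. They left open both the asymptotics of this extended model and the inclusion of Watson-Crick and wobble pairing.

The homopolymer is now well understood. Its asymptotics and the transition at $\alpha=1$ were studied in [4], and structures of fixed genus were enumerated in [5]. Starting from the Harer-Zagier formula, Chmutov and Pittel [6] proved a local limit theorem for the genus of a uniform chord diagram. Extending work of Gamburd, they later showed that the faces are distributed nearly as the cycles of a uniform permutation of given sign [7]. Budzinski, Curien and Petri [8] gave a probabilistic treatment of uniform gluings. In all these results any site may pair with any other. Pairings restricted by a word arise in moments of complex Gaussian matrices. These have been studied for a fixed word as $N\to\infty$ [9], and computed exactly for certain products of traces of pure powers [10]. We know of no earlier determination of the genus distribution for a general long sequence.

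Section 2 defines the model and gives the results. Section 3 develops the diagrammatic estimates. Gluing one arc at a time while controlling polygons with one or two sides follows [8], and the use of characters follows [7]. The new ingredients are a determinant that tracks the number of faces and a rewiring that randomizes the long faces. Section 4 derives the partition function and the genus distributions.

## 2. Extended Matrix Model of RNA with a Given Sequence

Fix a sequence $s_1\dots s_L$ with base counts $L_A,L_U,L_G,L_C$. A structure is a set of disjoint pairs $\{i,j\}$ with $|i-j|>h$, where $h\ge0$ is the minimum hairpin length. It has $k_1,k_2,k_3$ pairs of types A-U, G-U, G-C, with total $P=k_1+k_2+k_3$. The partition function is

$$Z_{L,\alpha}(N)=\sum_{\rm structures}(1-\alpha)^{L-2P}v_1^{k_1}v_2^{k_2}v_3^{k_3}N^{-2g}=\sum_g a_{L,g,\alpha}N^{-2g}.\tag{1}$$

Here $N,v_1,v_3>0$, $v_2\ge0$ and $0\le\alpha\le1$. At $\alpha=1$ we assume that the composition permits a complete pairing of positive weight.

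For $h=0$ and integer $N$, Wick's theorem identifies (1) with the average of $N^{-1}\operatorname{Tr}\prod_i(1-\alpha+\Phi_{s_i})$, where

$$\Phi_A=v_1X_a,\qquad \Phi_U=X_a^\dagger,\qquad \Phi_G=v_2X_a+v_3X_b,\qquad \Phi_C=X_b^\dagger,$$

and $X_a,X_b$ have independent complex Gaussian entries of variance $1/N$.

*Sectors:* Give a paired U the letter $\bar a$ and its partner the letter $a$. Give a paired C the letter $\bar b$ and its partner the letter $b$. We call this assignment a sector. Erasing the unpaired bases leaves a cyclic word $W$, with letter $w(i)$ at site $i$. Each letter $x$ occurs $n_x=n_{\bar x}$ times.

A pairing of $W$ is an involution $\pi$ with $w(\pi i)=\overline{w(i)}$. Let $\gamma$ send each site to the next. The faces are the cycles of $\phi=\gamma\pi$, and their number $F$ satisfies $2g=P+1-F$. (The empty structure is given $F=1$.) Let $f_W(z)$ be the mean of $z^F$ over the $n_a!\,n_b!$ pairings. Let $f^h_W(z)$ be the same mean with pairings that violate the hairpin rule counted as zero.

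Weight each sector by $(1-\alpha)^{L-2P}n_a!\,n_b!\prod_i(v_i/N)^{k_i}$, and write $\langle\cdot\rangle$ for the normalized average. The total weight is

$$\Xi=\sum_{k_1,k_2,k_3}\frac{L_A!\,L_U!\,L_G!\,L_C!}{u_A!\,u_U!\,u_G!\,u_C!}\,(1-\alpha)^{L-2P}\prod_{i=1}^3\frac{(v_i/N)^{k_i}}{k_i!},\tag{2}$$

where $u_A=L_A-k_1$, $u_U=L_U-k_1-k_2$, $u_G=L_G-k_2-k_3$ and $u_C=L_C-k_3$ count the unpaired bases. This sum depends only on the composition and involves no topology. We have exactly

$$Z_{L,\alpha}(N)=N^{-1}\,\Xi\,\langle f_W^h(N)\rangle.\tag{3}$$

*The Dinucleotide Laplacian:* For each site $j$ draw an arrow from the letter $\overline{w(j)}$ to the letter $w(\gamma j)$. This is a directed form of the Whitehead graph of the word. Let $n_{xy}$ be the number of arrows from $x$ to $y$. The matrix $\Delta_{xy}=n_x\delta_{xy}-n_{xy}$ has zero row and column sums. Its principal cofactors share a value $\tau$, which counts the spanning trees directed towards a given root. Define

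$$\Lambda=\log\frac{\prod_x(1+n_x)}{\det(1+\Delta)},\qquad \mathcal L=\frac{\prod_xn_x}{\tau}.\tag{4}$$

The BEST theorem [11] suggests the second quantity. If arrows were joined at random, independently at each letter, they would form one circuit with probability $1/\mathcal L$. That theorem does not apply here, because the junctions at $x$ determine those at $\bar x$.

Let $\mu$ be the sum of $1/n_{w(i)}$ over the pairs $\{i,j\}$ that carry conjugate letters but violate the hairpin rule. Let $\mu'$ be the part coming from neighbours in $W$. The effective length is

$$\ell=\big\lfloor e^{-\langle\mu'\rangle}\mathcal L\big\rfloor,\quad\text{with }\mathcal L\text{ evaluated at the counts }\langle n_{xy}\rangle.\tag{5}$$

*The Asymptotic Form of $Z_{L,\alpha}(N)$:* Fix $\varepsilon>0$ and suppose that each of the 16 dinucleotides occurs at least $\varepsilon L$ times. Our main result is that, for some $c>0$,

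$$\boxed{\;Z_{L,\alpha}(N)=\Xi\;\frac{e^{-\langle\mu\rangle}\,\ell^{\,N-1}}{\Gamma(N+1)}\,\big(1+O(L^{-c})\big),\;}\tag{6}$$

$$\boxed{\;\sum_{g\in\mathbb Z}\left|\frac{a_{L,g,\alpha}N^{-2g}}{Z_{L,\alpha}(N)}-2\Pr(P+1-K=2g)\right|=O(L^{-c}).\;}\tag{7}$$

In (7), $P$ has the law defined by (2). The variable $K$ is independent of $P$, with

$$\mathbb Ez^K=\frac{R_\ell(Nz)}{R_\ell(N)},\qquad R_m(z)=\frac{z(z+1)\cdots(z+m-1)}{m!}.$$

Thus $K$ counts the cycles of a permutation of $\ell$ objects with weight $N$ per cycle. The estimates are uniform in the sequence and in $\alpha\in[0,1]$. The normalized distribution considered in [3] corresponds to $N=1$.

*Arbitrary Words:* Our second result holds for every cyclic word of length $2p$ with $n_x=n_{\bar x}$, over any fixed alphabet of $q$ letters arranged in conjugate pairs. For a uniform pairing and $\rho$ in a compact subset of $(0,\infty)$,

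$$\log f_W(\rho)=(\rho-1)\Lambda+O(|\rho-1|),\tag{8}$$

$$\Pr(F=r)=2e^{-\Lambda}\frac{\Lambda^r}{r!}+O\!\left(\frac{\log\log p}{\log p}\right)\quad\text{for } r\ge0,\ r\equiv p+1\!\!\pmod 2.\tag{9}$$

In particular $\mathbb EF=\Lambda+O(1)$. For $h=0$ these formulas apply within every sector of every sequence. When also $\alpha=1$ and $v_2=0$ there is only one sector, so they give the genus distribution itself.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $N,h,v_i,\varepsilon,q$, on a parameter $\kappa\ge1$ and on the compact range of $\rho=|z|$. A statement in square brackets equals 1 if true and 0 otherwise.

## 3. Diagrammatic Representation of the Model

*Gluing an Arc:* We now allow $\gamma$ to be any permutation of $2p$ lettered sites with $n_x=n_{\bar x}$. We call this a state $W$, and call the cycles of $\gamma$ polygons. Pairings, faces, arrows, $\Lambda$ and $f_W$ are defined as before. The empty state has $f_W=1$ and $\Lambda=0$.

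To glue the arc $\{i,j\}$, replace $\gamma$ by $\gamma\circ(i\,j)$ and delete $i,j$ from its cycles. If $\pi$ contains this arc, the new face permutation is $\phi$ with $i,j$ deleted. The number of faces thereby closed is

$$\xi=[\gamma j=i]+[\gamma i=j]+[\gamma i=i,\ \gamma j=j].$$

Let $\mathbb P_\rho$ give each pairing a probability proportional to $\rho^F$. Given some of its arcs, the rest has law $\mathbb P_\rho$ on the glued state. Exchanging the partners of two sites changes $F$ by at most 2. Hence, for sites with conjugate letters,

$$c/n_{w(i)}\le\mathbb P_\rho(\pi i=j)\le C/n_{w(i)}.\tag{10}$$

A *regular process* glues arcs one at a time. With $r$ arcs left, it picks the letter $x$ with probability $n_x/2r$. It then picks sites $i,j$ with letters $x,\bar x$, each choice having probability between $c/n_x^2$ and $C/n_x^2$. We write $W_r$ for the state with $r$ arcs left. Its letter counts are hypergeometric. By (10), gluing the arcs of a $\mathbb P_\rho$ pairing in random order and orientation is a regular process.

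*Short Polygons:* Let $\beta$ be twice the number of polygons of length 1 plus the number of length 2. A gluing either merges two polygons or splits one, and removes two sites. If $i$ or $j$ lies on a polygon of length at most 2, then $\beta$ falls by at least 1. Otherwise $\beta$ can rise only when $i$ and $j$ are within distance 3 on one polygon, and then by at most 4.

In a regular process these events have probabilities at least $c\beta/r$ and at most $C/r$ respectively. For any fixed $\kappa\ge1$ this gives

$$\mathbb E(e^{\beta_{r-1}}\mid W_r)\le e^{\beta_r}\Big(1+\frac{C-c\beta_r}{r}\Big)\le\Big(1-\frac\kappa r\Big)e^{\beta_r}+\frac {C}r.$$

We iterate, using $1-\kappa/r\le(1-1/r)^\kappa$, and use $\beta_r\le4r$ when $r\le\kappa$. The result is

$$\mathbb Ee^{\beta_r}\le C+e^{\beta_p}(r/p)^\kappa.\tag{11}$$

*One Step of the Determinant:* Put $M=1+\Delta$, and let $d_l=\mathbf e_{w(\gamma l)}-\mathbf e_{\overline{w(l)}}$ be the displacement along the arrow of site $l$. The symmetric part of $M$ is $S=1+\frac12\sum_ld_ld_l^T$. Since $S^{-1/2}MS^{-1/2}$ is the identity plus an antisymmetric matrix,

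$$\det M\ge1,\qquad\|M^{-1}\|\le1,\qquad\|S^{1/2}M^{-1}S^{1/2}\|\le1.\tag{12}$$

We also have

$$\max(0,\log p-C)\le\Lambda\le q\log(1+p).\tag{13}$$

The upper bound follows from (12). Positivity follows from $\Lambda=\sum_{k\ge1}\operatorname{Tr}Q^k/k$, where $Q_{xy}=n_{xy}/(1+n_x)$. For the remaining bound, add all other columns of $M$ to that of the most frequent letter, which becomes a column of ones, and apply Hadamard's inequality.

Fix $x$ with $n=n_x\ge1$, and glue independent uniform sites $i,j$ with letters $x,\bar x$. Write $l^-=\gamma^{-1}l$. The gluing concatenates the arrow of $i^-$ with that of $j$, and the arrow of $j^-$ with that of $i$. Concatenating arrows with displacements $d,d'$ adds $dd'^T$ to $\Delta$. Thus $M$ changes by $D_0+D_1$, where

$$D_0=d_{i^-}d_j^T+d_{j^-}d_i^T,\qquad
D_1=\begin{cases}d_{j^-}d_j^T&\text{if }\gamma i=i,\\ d_{i^-}d_i^T&\text{if }\gamma j=j,\ \gamma i\ne i,\\0&\text{otherwise.}\end{cases}$$

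The degenerate cases are included. If $\gamma j=i$, a loop with $d_j=0$ is removed, and similarly if $\gamma i=j$. If exactly one of $i,j$ is fixed by $\gamma$, three arrows are concatenated. If both are fixed, two opposite arrows are removed and the change is $-d_id_i^T$.

Set $t_l=|S^{-1/2}d_l|+|S^{-1/2}d_{l^-}|$ and $\|D\|_*=\|S^{-1/2}DS^{-1/2}\|$. Since $\sum_l|S^{-1/2}d_l|^2=2\operatorname{Tr}(1-S^{-1})$,

$$\sum_lt_l^2\le8q,\qquad\|D_0\|_*\le t_it_j,\qquad\|D_1\|_*\le[\gamma i=i]\,t_j^2+[\gamma j=j]\,t_i^2.\tag{14}$$

These bounds require no connectivity of the graph of arrows.

Let $\delta$ be the change in $\Lambda$. Applying (12) before and after the gluing shows that the ratio of the two determinants lies in $[c,C]$. Expanding its logarithm gives

$$\delta=-2\log(1+1/n)-\operatorname{Tr}M^{-1}D_0+O(t_i^2t_j^2+\|D_1\|_*),$$

and also $|\delta|\le C(1/n+t_it_j+\|D_1\|_*)\le C$.

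We have $\mathbb Ed_{i^-}=\Delta\mathbf e_x/n$ and $\mathbb Ed_j=-\Delta^T\mathbf e_x/n$. By independence and the identity $\Delta M^{-1}\Delta=\Delta-1+M^{-1}$,

$$\mathbb E\,d_j^TM^{-1}d_{i^-}=-\frac{n-n_{xx}}{n^2}+O(n^{-2}).$$

The second term of $D_0$ gives the same expression with $\bar x$. Writing $\omega=(1+\beta)^2/n^2$ and using (14), we obtain

$$\mathbb E\delta=-\frac{n_{xx}+n_{\bar x\bar x}}{n^2}+O(\omega),\qquad\mathbb E\xi=\frac{n_{xx}+n_{\bar x\bar x}}{n^2}+O(\omega).$$

The leading terms cancel in $\mathbb E(\xi+\delta)$. Moreover, $\mathbb E\delta^2$ and $\mathbb E\xi|\delta|$ are $O(\omega)$, by (14) and $\sum_lt_lt_{\gamma l}\le8q$. So is $\Pr(\xi=2)$, since $\xi=2$ requires $\{i,j\}$ to be a polygon. A Taylor expansion now gives

$$\zeta:=\mathbb E\,z^\xi e^{(z-1)\delta}=1+O(|z-1|\,\omega).\tag{15}$$

*Summing the Steps:* Call a state $\kappa$-*tame* if $\beta\le\kappa\log2p$ and all $n_x\ge p/\kappa$. Start a regular process from a single polygon or from a $\kappa$-tame state. By (11), $\mathbb E(1+\beta_r)^4$ is $O(1)$ in the first case and $O(\log^42r)$ in the second.

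The count $n_x(W_r)$ has mean $\nu=rn_x/p$ and variance at most $\nu$. Markov's and Chebyshev's inequalities give $\mathbb E(n_x(W_r)^{-2};\,n_x(W_r)>0)\le\min(\nu,8/\nu)$. By Cauchy-Schwarz,

$$\mathbb E\sum_{\rm steps}\omega\le\sum_x\sum_{r\le p}\frac1{2r}\big(\mathbb E(1+\beta_r)^4\big)^{1/2}\min(\nu,8/\nu)^{1/2}\le C.\tag{16}$$

For a single polygon, the last bound follows by splitting the sum at $\nu=1$. For a tame state it follows from $\nu\ge r/\kappa$.

Put $\psi_W(z)=e^{(z-1)\Lambda(W)}$. For $z=\rho$, let $\mathbb Q$ be the regular process that chooses $(i,j)$ with probability $\rho^\xi e^{(\rho-1)\delta}/(\zeta n^2)$. Along a complete history $\sum\xi=F$ and $\sum\delta=-\Lambda$, so

$$\frac{d\mathbb Q}{d\mathbb P_\rho}=\frac{f_W(\rho)}{\psi_W(\rho)\prod\zeta}.$$

The relative entropies of the two measures with respect to each other are nonnegative. Hence

$$\mathbb E_{\mathbb Q}\sum\log\zeta\ \le\ \log\frac{f_W(\rho)}{\psi_W(\rho)}\ \le\ \mathbb E_\rho\sum\log\zeta.$$

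As $c\le\zeta\le C$, equations (15) and (16) prove (8), both for single polygons and for tame states.

For $|z|=1$, follow $z^{\text{faces closed}}\psi_{W_r}(z)$ along the uniform process. It begins at $\psi_W(z)$, ends at $z^F$, and has modulus at most 1. Summing (15) gives

$$|f_W(e^{i\theta})-\psi_W(e^{i\theta})|\le C|\theta|.\tag{17}$$

*Rewiring the Long Faces:* Suppose that all $n_x\ge p/\kappa$, that $\beta\le p^{1/100}$, and that $3\le m\le p^{1/100}$. Let $y\to x$ be a most frequent type of arrow. We take a set $\Omega$ of $m$ sites in one of two ways:

(a) all arrow counts are at least $p/\kappa$, and $\Omega$ is any fixed set with $\gamma\Omega\cap\Omega=\emptyset$;

(b) $\Omega$ consists of independent uniform sites with letter $y$.

Let $\sigma$ be the first-return permutation of $\phi$ on $\Omega$, with ${\rm cyc}(\sigma)$ cycles. Let $F_0=F-{\rm cyc}(\sigma)$ count the faces that miss $\Omega$. We prove the following.

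> **Mixing property.** After adding some independent random choices, the outcomes under $\mathbb P_\rho$ can be divided into classes and an exceptional set of probability $O(p^{-c})$. Within a class, $F_0$ and the sign of $\sigma$ are constant. Each $\sigma$ of that sign has conditional probability proportional to $\rho^{{\rm cyc}(\sigma)}(1+O(1/m))$.

Put $T=\lceil p^{2/3}\rceil$, and let $Y$ be the set of sites whose arrow is $y\to x$. Choose $o_1,o_2,o_3$ independently and uniformly in $\gamma^2Y$. Let $A_v$ be the path $v,\phi v,\dots,\phi^{T-1}v$, and put $B_s=A_{o_s}$.

From each $v\in\Omega$ follow $\phi$ through three consecutive pieces. Piece $s$ ends at its first site that has letter $x$ and a partner in $B_s$. Call $\pi$ *good* if all $3m$ pieces exist and, together with $B_1,B_2,B_3$, contain no site twice.

For a good $\pi$ and a fixed $s$, let $i_1,\dots,i_m$ be the ends of the pieces numbered $s$. Index them so that their partners $j_1,\dots,j_m$ occur in order along $B_s$. Cutting $B_s$ after each $j_k$ gives blocks $0,\dots,m$. If $j_k$ is re-paired with $i_{\vartheta(k)}$, it is followed by block $\vartheta(k)$. So the path from $o_s$ still covers $B_s$, and leaves by the same exit, exactly when $k\mapsto\vartheta(k)+1\pmod m$ is an $m$-cycle.

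The class of $\pi$ consists of all such re-pairings for $s=1,2,3$. They preserve the pieces and the sets $B_s$ and $\pi B_s$. Every member is therefore good and has the same class. They also preserve $F_0$, since a face missing $\Omega$ can change only by a reordering inside the $B_s$.

The re-pairing for $s$ composes the connections after the pieces numbered $s$ with a fixed bijection and an arbitrary $m$-cycle. The uniform law on $m$-cycles is invariant under conjugation. For a uniform member of the class, $\sigma$ is thus a fixed permutation times three independent uniform $m$-cycles.

The only irreducible characters that do not vanish on an $m$-cycle are the hooks $\chi_k$, $0\le k<m$. They have value $(-1)^k$ there and dimension $\binom{m-1}k$. By Frobenius' formula [12], the product of the three cycles equals a given $\sigma'$ with probability

$$\frac1{m!}\sum_{k=0}^{m-1}(-1)^k\binom{m-1}k^{-2}\chi_k(\sigma')=\frac{1+(-1)^{m-1}\operatorname{sgn}\sigma'+O(1/m)}{m!}.$$

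Weighting by $\rho^F$ gives the stated law. It remains to show that $\pi$ is good with probability $1-O(p^{-c})$.

Let $\Omega^+=\Omega\cup\{o_1,o_2,o_3\}$. Except with probability $O(m(m+\beta)/p)$, it has $m+3$ elements and is disjoint from $\gamma^{-1}\Omega^+$. Walk along $B_1,B_2,B_3$ and then along the $A_v$, $v\in\Omega$, revealing both ends of the arc at each site visited. A step is *fresh* if this arc was not yet known. Only $O(mT)=o(p)$ arcs are revealed. By (10), each available partner at a fresh step has probability between $c/p$ and $C/p$.

(i) *The paths are disjoint.* Consider a fresh step from $i$ with partner $j$. Let $\gamma'$ describe the state obtained by gluing the earlier arcs. Call the step bad if $j$ is within $\gamma'$-distance 3 of $i$, if $\gamma'j=j$, or if $j$ or $\gamma'j$ lies in $\Omega^+\cup\gamma^{-1}\Omega^+$. Before the first bad step $\beta$ does not rise. A bad step therefore occurs with total probability $O(mT(m+\beta)/p)=O(p^{-c})$.

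Without bad steps, the next fresh site on a path is always $\gamma'j$. No site of $\gamma^{-1}\Omega^+$ is then revealed, so no path enters $\Omega^+$ after its start. Since $\phi$ is a bijection, the $(m+3)T$ visited sites are distinct.

(ii) *Coincidences are rare.* Call the arrow of $l$ *full* when both $l$ and $\gamma l$ are revealed. Call a fresh step *clean* if, in the original state, $j$ lies on a polygon of length at least 3 and at distance at least 3 from $i$ and from all earlier revealed sites. The number $u$ of unclean fresh steps has mean $O(m^2T^2/p)=O(p^{0.36})$.

A fresh step fills at most four arrows. It fills exactly one if it and the preceding fresh step on its path are both clean. On the other hand, disjoint paths traverse $(m+3)(T-1)$ distinct full arrows. Comparing the two counts gives

$$\#\{\text{non-fresh steps}\}+\#\{\text{full arrows not traversed}\}\le6u+4(m+3)\le p^{1/2}.\tag{18}$$

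The last inequality fails with probability $O(p^{-c})$.

Define the targets $Y_s=\{j\in Y:\pi\gamma j\in B_s\}$. If a target $j$ is ever revealed, its arrow is full. Either that arrow is not traversed, or both ends of the arc at $\gamma j$ are visited, which gives a non-fresh step. By (18), at most $p^{1/2}$ targets are ever revealed.

(iii) *Targets and sites with letter $y$ are plentiful.* Put $\eta=p^{-1/20}$. For any set $E$ of sites, let $E'$ consist of the $v\in E$ for which fewer than $\eta T$ of $\phi v,\dots,\phi^Tv$ lie in $E$. A window of $T$ consecutive iterates meets $E'$ at most $\eta T+1$ times, as one sees from the first meeting. Summing over all $2p$ windows gives $|E'|=O(\eta p)$.

Apply this to $E=\pi\gamma Y$, in which $\phi^{-1}o_s$ is uniform. It gives $|Y_s|\ge\eta T$ with probability $1-O(\eta)$. In case (b), the same argument shows that all $A_v$, $v\in\Omega$, have at least $\eta T$ sites with letter $y$, with probability $1-O(m\eta)$. In case (a) this follows from Chernoff's bound and (18), since every fresh step leads to the letter $y$ with conditional probability at least $c$.

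(iv) *The targets are hit.* On the preceding events, each $A_v$, $v\in\Omega$, has at least $\eta T/2$ non-final fresh steps from the letter $y$. Each $Y_s$ retains at least $\eta T/2$ unrevealed sites throughout. Divide the first of these steps into three consecutive groups of $\lfloor\eta T/6\rfloor$. The probability that group $s$ never picks a partner in $Y_s$, while so many remain, is at most $\exp(-c\eta^2T^2/p)\le\exp(-cp^{1/5})$.

When $j\in Y_s$ is picked, the next site $\gamma j$ has letter $x$ and a partner in $B_s$. All three pieces therefore lie within $A_v$. By (i), $\pi$ is good, which proves the mixing property.

## 4. Genus Distributions for a Given Sequence

The mean of $z^{\rm cyc}$ over the permutations of $m$ objects with a given sign is $R_m(z)\pm R_m(-z)$. Uniformly for bounded $z$,

$$R_m(z)=\frac{m^{z-1}}{\Gamma(z)}+O(m^{\operatorname{Re}z-2}).\tag{19}$$

*The Local Law for Arbitrary Words:* In a uniform pairing, glue all arcs except those of the most frequent pair of letters. At least $2p/q$ arcs remain. A step at letter count $n$ raises $\beta$ with probability at most $6/n$, so the remaining state has $\mathbb E\beta=O(\log p)$.

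With probability $1-O(p^{-c})$, case (b) of the mixing property applies to this two-letter state, with $\rho=1$ and $m=\lfloor p^{1/200}\rfloor$. By (19), for $|\theta|\le\pi/2$,

$$|f_W(e^{i\theta})|\le Cm^{\cos\theta-1}+Cp^{-c}\le Cp^{-c\theta^2}.$$

By (13), $\psi_W(e^{i\theta})$ obeys the last bound for all $|\theta|\le\pi$. Since $F\equiv p+1\pmod 2$, for $r$ of that parity

$$\Pr(F=r)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-ir\theta}f_W(e^{i\theta})\,d\theta .$$

The same integral with $\psi_W$ equals $2e^{-\Lambda}\Lambda^r/r!+O(p^{-c})$. By (17), the two integrals differ by at most

$$C\int\min(|\theta|,p^{-c\theta^2})\,d\theta=O(\log\log p/\log p).$$

This proves (9).

The dependence on the sequence can be strong. For $({\rm AU})^n({\rm GC})^n$ all but two arrows are loops, so $\Lambda=4\log L+O(1)$. This is four times the homopolymer value.

*The Amplitude:* Let $W$ be a state with all $n_{xy}\ge p/\kappa$ and $\beta\le\kappa\log2p$. Then $\tau$ is of order $p^{q-1}$ and $\det(1+\Delta)=q\tau+O(p^{q-2})$, so

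$$qe^\Lambda=\mathcal L\,(1+O(1/p)).\tag{20}$$

In particular $\mathcal L$ is of order $p$, and by (8) $f_W(\rho)$ is of order $p^{\rho-1}$. Let $|z|=\rho$ and $\operatorname{Re}z\ge0$.

Glue arcs in random order until $r_*=\lfloor p^{1/200}\rfloor$ remain. Call the remaining state $W_*$, its permutation $\gamma_*$, and its set of $m=2r_*$ sites $J$. Let $F_0$ be the number of faces closed. For a function $U$ of the state, put

$$\mathcal A[U]=\mathbb E_1\,z^{F_0}U(W_*)=f_W(\rho)\,\mathbb E_\rho\Big[(z/\rho)^{F_0}\frac{U(W_*)}{f_{W_*}(\rho)}\Big].\tag{21}$$

Then $\mathcal A[f(z)]=f_W(z)$. Let $\tilde\psi$ equal $\psi$ on $(\kappa+3)$-tame states and zero on the others. We first show that

$$\mathcal A[\tilde\psi(z)]=\psi_W(z)+O(p^{\rho-1-c}).\tag{22}$$

By (11) and Hoeffding's hypergeometric bound, $W_r$ fails to be $(\kappa+3)$-tame with $\mathbb P_\rho$-probability $O(r^{-3})$. Stop at the first failure, or at $r_*$. Up to and including that time the state is $(\kappa+4)$-tame. Thus (8) and $\Lambda\ge0$ give

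$$|z^{\text{faces closed}}\psi_{W_r}(z)|\le C\rho^{\text{faces closed}}f_{W_r}(\rho).$$

The right side is $Cf_W(\rho)$ times the density of $\mathbb P_\rho$ with respect to $\mathbb P_1$ on the history so far. The errors in (15) therefore sum to at most $Cf_W(\rho)\sum_{r>r_*}r^{-2}\log^2r$. Histories containing a failure contribute $O(f_W(\rho)r_*^{-2})$, both to the stopped mean and to $\mathcal A[\tilde\psi]$. This gives (22).

Next we find the law of $W_*$. Under $\mathbb P_\rho$, the last $r_*$ arcs form a uniform subset $\pi_J$ of the arcs, so we may draw them first. With probability $1-O(p^{-c})$, the sets $J,\gamma J,\gamma^2J$ are disjoint and each letter occurs at least $r_*/\kappa$ times in $J$.

Glue these arcs and apply case (a) of the mixing property to $\Omega=\gamma J=\phi J$, with $2\kappa$ in place of $\kappa$. The faces missing $\Omega$ are the $F_0$ faces missing $J$. The permutation $\sigma$ is conjugate to $\gamma_*\pi_J$ through the known bijection $\phi:J\to\Omega$. Within a class, $\gamma_*$ therefore has a fixed sign and has weight $\rho^{{\rm cyc}(\gamma_*\pi_J)}(1+O(1/m))$.

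Take

$$U=f(z)-\frac{q^{z-1}}{\Gamma(z)}\tilde\psi(z),$$

so that $|U|\le Cf(\rho)$. Let a bar denote the uniform mean over $\gamma_*$ of the given sign. Relabelling sites that have equal letters preserves this sign, $U$ and $f$, and acts transitively on the possible $\pi_J$. We may therefore average the weight $\rho^{{\rm cyc}(\gamma_*\pi_J)}$ over $\pi_J$, which turns it into $f_{W_*}(\rho)$. This gives

$$\mathbb E_\rho\big(U/f(\rho)\ \big|\ \text{class}\big)=\overline U\big/\overline{f(\rho)}+O(1/m).\tag{23}$$

By (19), $\overline{f(z)}=m^{z-1}/\Gamma(z)+O(m^{\rho-1-c})$, and $\overline{f(\rho)}$ is of order $m^{\rho-1}$.

For uniform $\gamma_*$ the arrow counts of $W_*$ are hypergeometric. They equal $n_xn_y/m+O(m^{3/4})$ outside probability $Ce^{-c\sqrt m}$. At the counts $n_xn_y/m$ one has $\tau=\prod_xn_x/m$ and $\mathcal L=m$. Also $\mathbb Ee^\beta\le C$, because the joint factorial moments of the numbers of 1-cycles and 2-cycles are bounded by those of independent Poisson variables with means $1$ and $1/2$. Fixing the sign at most doubles the exceptional probabilities. Equations (13) and (20) now give

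$$\overline{\tilde\psi(z)}=(m/q)^{z-1}+O(m^{\rho-1-c}).$$

The leading terms of $\overline U$ cancel, so (23) is $O(m^{-c})$. Combining this with (20)-(22), we find

$$f_W(z)=\frac{\mathcal L^{\,z-1}}{\Gamma(z)}+O(p^{|z|-1-c}),\qquad\operatorname{Re}z\ge0.\tag{24}$$

*The Hairpin Rule:* Let $W$ be the word of a sector, with $p=P$ and all $n_{xy}\ge p/\kappa$. Each site belongs to at most $2h$ forbidden arcs. Inclusion-exclusion over sets $\mathcal S$ of forbidden arcs gives

$$f_W^h(z)=\sum_{\mathcal S}(-1)^{|\mathcal S|}\,\mathbb E_1(z^F;\ \mathcal S\subset\pi).$$

By (10) and $n!/(n-r)!\ge(n/e)^r$, a term with $|\mathcal S|=r$ has modulus at most $f_W(\rho)(C/p)^r$. There are at most $(Cp)^r/r!$ such sets. At most $(Cp)^{r-1}/(r-2)!$ of them have two arcs with equal or neighbouring ends. We may discard these, and all sets with $r>\log p$, at a cost $O(f_W(\rho)/p)$.

Each remaining set occurs with probability $(1+O(r^2/p))\prod_{\{i,j\}\in\mathcal S}n_{w(i)}^{-1}$. Gluing it closes one face for each arc that joins neighbours, and no others. It leaves $\beta\le4r$ and changes $\mathcal L$ by a factor $1+O(r/p)$. We apply (24) to the glued state and restore the discarded sets in the main term at the same cost. The sum then contains the factor

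$$\prod_{\text{forbidden }\{i,j\}}\Big(1-\frac{z^{[i,j\text{ are neighbours}]}}{n_{w(i)}}\Big)=e^{-\mu-(z-1)\mu'}+O(1/p).$$

Hence

$$f^h_W(z)=e^{-\mu}\,\frac{(\mathcal Le^{-\mu'})^{z-1}}{\Gamma(z)}+O(p^{|z|-1-c}),\qquad\operatorname{Re}z\ge0.\tag{25}$$

*Averaging over Sectors:* Let $\alpha<1$ and put $\lambda_i=v_i/(N(1-\alpha)^2)$. If $v_2=0$, set $k_2=0$ throughout. By Stirling's formula, the logarithm of the summand in (2) is $H(k)+O(\log L)$. Here $H$ is an affine function minus $\sum k_i\log k_i+\sum u_s\log u_s$. Its Hessian is at most $-1/L$, and its maximizer $k^*$ satisfies

$$k_1=\lambda_1u_Au_U,\qquad k_2=\lambda_2u_Uu_G,\qquad k_3=\lambda_3u_Gu_C.\tag{26}$$

The constraints $u_s\ge0$ are given by the incidence matrix of a path, which is totally unimodular. The feasible part of a lattice cube containing $k^*$ therefore has integer vertices. At one of them the affine part of $H$ is no smaller than at $k^*$, so $H\ge H(k^*)-O(\log L)$ there. It follows that $|k-k^*|\le L^{2/3}$ outside probability $Ce^{-cL^{1/3}}$, uniformly in $\alpha$.

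Next, $k_1^*\ge cL$. Indeed, if $k_1^*\le L_A/2$, then (26) gives $u_U^*,k_2^*\le Ck_1^*$, and hence $L_U\le Ck_1^*$. In the same way $k_3^*\ge cL$. At $\alpha=1$ there is a single $k$, with $k_1=L_A$ and $k_3=L_C$, so these conclusions also hold there.

Given $k$, the letters and the unpaired marks are arranged uniformly among the bases of each type. Changing the mark of one base changes each $n_{xy}$ by $O(1)$. The same is true of the numbers of forbidden arcs of each kind. Their conditional means are therefore Lipschitz in $k$. The bounded differences inequality for random permutations [13] puts them within $O(L^{2/3})$ of their overall means, outside probability $Ce^{-cL^{1/3}}$.

Each of the 16 arrow types is produced by some dinucleotide when its bases receive the letters ${\rm A}\to a$, ${\rm U}\to\bar a$, ${\rm G}\to b$, ${\rm C}\to\bar b$. At each occurrence this has probability at least $c$. Thus $\langle n_{xy}\rangle\ge cL$, and (25) applies to all but the exceptional sectors. These are negligible, because $f_W(N)\le L^C$ by (8) and (13).

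Using (19) and the parity of $F$, every other sector satisfies

$$f_W^h(z)=e^{-\langle\mu\rangle}\big(R_\ell(z)+(-1)^{P+1}R_\ell(-z)\big)+O(L^{N-1-c})\tag{27}$$

on the whole circle $|z|=N$. Taking $z=N$ and substituting in (3) proves (6).

Cauchy's formula applied to (27) shows that $N^r$ times the coefficient of $z^r$ in $f_W^h$ equals

$$e^{-\langle\mu\rangle}R_\ell(N)\,\Big(2\Pr(K=r)\,[r\equiv P+1\ ({\rm mod}\ 2)]+O(L^{-c})\Big).$$

We sum the errors over $r\le C\log L$. For large enough $C$, both tails beyond this range are negligible, since $f_W(2N)$ and $R_\ell(2N)$ grow only polynomially. Averaging over sectors and using $2g=P+1-F$ proves (7).

As an example, take $\alpha=1$, $v_2=0$ and $h=0$, so that the $n_{xy}$ are read directly from the sequence. Uncorrelated counts $n_{xy}=n_xn_y/L$ give $\mathcal L=L$, as for the homopolymer [7]. Counts $n_{xy}=\frac L{16}(1-e+4e\,\delta_{xy})$, where $0\le e<1$ measures an excess of AU, UA, GC and CG, give $\mathcal L=L/(1-e)^3$. At equal composition this multiplies the partition function by $(1-e)^{-3(N-1)}$.

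*Dependence on the Composition:* For $\alpha<1$, the sum (2) is, up to a constant factor, the matching generating polynomial of a graph with nonnegative weights, in the variable $1/N$. By the Heilmann-Lieb theorem [14] its zeros are real and negative. So $P$ is a sum of independent Bernoulli variables. At $\alpha=1$ it is constant. The variable $K$ is also such a sum, with mean and variance $N\log L+O(1)$.

The point probabilities of a Bernoulli sum differ from the corresponding Gaussian density by $O(1/\text{variance})$ [15]. By (7), the genus distribution is therefore within $o(1)$ in total variation of the discretized Gaussian with centre and variance

$$\bar g=\tfrac12\big(\langle P\rangle-N\log L\big),\qquad\mathcal V=\tfrac14\big(\operatorname{Var}P+N\log L\big).\tag{28}$$

We evaluate $\mathcal V$ for fixed $\alpha<1$ and $v_2>0$ in two situations.

(i) *One of $L_A+L_C$, $L_U+L_C$, $L_A+L_G$ exceeds the other two by at least $\varepsilon L$.* Shifting the indices in (2) shows that the equations (26) hold in the mean, and that $\lambda_1\lambda_3\langle k_2u_Au_C\rangle=\lambda_2\langle k_1k_3\rangle$. Hence

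$$\langle u_Au_U\rangle,\ \langle u_Uu_G\rangle,\ \langle u_Gu_C\rangle=O(L),\qquad\langle k_2u_Au_C\rangle=O(L^2).$$

If $L_A+L_C$ is largest, then $u_A,u_C\ge\varepsilon L$. So $L_U+L_G-P=u_U+u_G+k_2$ has bounded mean.

If $L_U+L_C$ is largest, then either $u_U\ge\varepsilon L/2$ or both $k_2,u_C\ge\varepsilon L/2$. So $L_A+L_G-P=u_A+u_G$ has bounded mean. The third case is symmetric.

The variance of a Bernoulli sum is at most its mean distance from its maximum. Thus $\operatorname{Var}P=O(1)$, and

$$\mathcal V=\tfrac N4\log L+O(1).\tag{29}$$

(ii) *Both $L_A-L_U$ and $L_G-L_C$ are $o(L^{2/3})$.* This includes typical uniformly random sequences. Now $u_A=u_U+k_2+o(L^{2/3})$, and (26) gives $u_Au_U=O(L)$. So $u_U=o(L^{2/3})$ at the maximizer, and likewise $u_G=o(L^{2/3})$. The relation $\lambda_1\lambda_3k_2u_Au_C=\lambda_2k_1k_3$ then gives

$$u_A^*\sim u_C^*\sim k_2^*\sim\Theta:=\left(\frac{N(1-\alpha)^2v_2L_AL_C}{v_1v_3}\right)^{1/3}.$$

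Multiply all $\lambda_i$ by $t>0$. The derivative of $\max H$ with respect to $\log t$ is $k_1^*+k_2^*+k_3^*=L/2-\Theta t^{-1/3}(1+o(1))$. Integrating,

$$\Theta^{-1}\log\langle t^{P-L/2}\rangle\longrightarrow3(t^{-1/3}-1).$$

The left side is convex in $\log t$, and the tilted mean of a Bernoulli sum is concave in $t$. The limit may therefore be differentiated twice. This gives $L-2\langle P\rangle\sim2\Theta$ and $\operatorname{Var}P\sim\Theta/3$, so

$$\bar g=\frac L4-\frac\Theta2(1+o(1)),\qquad\mathcal V\sim\frac\Theta{12}.\tag{30}$$

At balanced composition, wobble pairing thus produces the scale $L^{2/3}$ in place of the scale $L^{1/2}$ of the homopolymer [2,4].

## 5. Conclusions

We have found the long-chain partition function (6) and genus distribution (7) of the extended matrix model with the pairing rules proposed in [3]. When every dinucleotide is frequent, the number of faces behaves, up to parity, like the number of cycles of a weighted permutation. The size of that permutation is set by the dinucleotide Laplacian and the hairpin rule. For arbitrary words, the determinant $\Lambda$ still governs the number of faces through (8) and (9). Wobble pairing makes the width of the genus distribution depend strongly on the composition, as (29) and (30) show.

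The exponent $c$ given by the proofs is small and has not been optimized. The exact amplitude (6) is established only under the assumption on dinucleotides. The model omits stacking energies and loop entropies, and at fixed $N$ its genus grows linearly with $L$, far above that of natural RNA. Letting $N$ grow with $L$ for a given sequence remains open.
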